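# The largest backlog in a large assembly system: an expansion to constant order and sharp optimality gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An assembled product can be delivered only when its slowest component is ready. With $N$ components and random demand, the resulting backlog is the largest of $N$ dependent queue lengths in a fork-join network. Meijer, Schol, van Jaarsveld, Vlasiou, and Zwart proved that, for Brownian input, this maximum is asymptotically normal on the scale $\sqrt{\log N}$. We expand it down to constant order. The first correction has size $(\log N)^{1/3}$ and is the maximum of a Brownian motion with parabolic drift. After a term of order $\log\log N$ comes a randomly shifted Gumbel variable. It follows that the normal limit is approached at the exact rate $(\log N)^{-1/6}$, and we obtain the optimal base-stock level up to $o(1)$. In the balanced regime, the relative cost gap of the existing dimensioning rules is of exact order $(\log N)^{-5/6}$, and a corrected rule achieves $o((\log N)^{-3/2})$. We also establish the cube-root term for light-tailed random walks and Lévy processes.

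## 1. Introduction

A manufacturer of complex equipment protects its assembly line with spare production capacity and with stocks of components. How much of each is needed depends on the backlog of the component that is furthest behind. All component lines serve the same orders, so their backlogs are dependent, and classical extreme value theory does not describe the largest one.

Meijer et al. (2024) model the steady-state backlog of component $i$ by
$$Q_i(\beta)=\sup_{s\ge0}\big(W_i(s)+W_A(s)-\beta s\big).$$
Here $\beta>0$ is the net capacity, and the independent Brownian motions $W_i$ and $W_A$, with variances $\sigma^2>0$ and $\sigma_A^2>0$, describe production and demand. Their main theorem states that
$$\frac{\max_{i\le N}Q_i(\beta)-\frac{\sigma^2}{2\beta}\log N}{\sqrt{\log N}}\xrightarrow{d}\frac{\sigma\sigma_A}{\sqrt2\,\beta}X,\qquad X\sim\mathcal N(0,1).\tag{1}$$
They derive from it a dimensioning rule with relative cost gap $o((\log N)^{-1/2})$. In their simulations the gap is often near 10%, which leads them to add a Gumbel variable to the approximation. We determine what is actually missing from (1).

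***Extreme-value expansion.*** Theorem 4.1 gives
$$\max_{i\le N}Q_i(\beta)=\frac{\sigma^2}{2\beta}\log N+W_A\Big(\frac{\sigma^2\log N}{2\beta^2}\Big)+\frac{(2\sigma^2\sigma_A^4\log N)^{1/3}}{\beta}Z_N-\frac{\sigma^2}{4\beta}\log\log N+O_{\mathbb P}(1),$$
where $Z_N$ is distributed as the maximum of a two-sided Brownian motion minus $u^2$. The theorem also identifies the limit law of the last term, jointly with the others. A Gumbel variable does occur, but only in that last term.

***Distribution and quantiles.*** Theorem 4.6 approximates the distribution function with uniform error $o((\log N)^{-1/2})$ and the quantiles with error $o(1)$. It shows that the Kolmogorov distance in (1) is asymptotic to an explicit multiple of $(\log N)^{-1/6}$.

***Dimensioning.*** In the balanced regime, Theorem 4.7 gives the exact asymptotic gap of both existing rules, which is of order $(\log N)^{-5/6}$. Adding one explicit term lowers it to $O((\log N)^{-7/6})$, and the full expansion lowers it to $o((\log N)^{-3/2})$. The theorem also covers the efficiency-driven regime, for which Meijer et al. left the order bound open.

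***General input.*** Theorem 5.1 proves the cube-root term for random walks and Lévy processes, under the assumptions for which the normal limit is known in discrete time.

***Overview.*** Section 2 discusses earlier work and Section 3 sets up the model. Section 4 contains the Brownian results and Section 5 the extension to general input. Section 6 concludes. All proofs are in Appendix A.

## 2. Literature Review

Bradley and Glynn (2002) optimize capacity and inventory jointly for a single item. The model and cost function for $N$ components are those of Meijer et al. (2024), who adopt the regimes of Borst et al. (2004).

Two later papers are closest to ours. Schol et al. (2023) study the probability that the largest Brownian backlog exceeds its typical value by a multiple of $\log N$. Those results concern rare events and do not refine (1). Schol et al. (2025) extend (1) to $GI/GI/1$ fork-join queues with light-tailed services. A remark in the arXiv version of that paper suggests a convergence rate of $(\log N)^{-1/2}$. For Brownian input, Theorem 4.6 shows that the rate is slower. We know of no earlier result that identifies a term beyond the normal one in these models.

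Cube-root corrections are classical for a process whose mean path has an interior maximum; see Daniels (1974, 1989), Barbour (1975, 1981), and Daniels and Skyrme (1985). That work contains both the reduction to a Brownian motion with parabolic drift and the resulting improvement of normal approximations. We borrow these ideas. The law of the parabolic maximum is studied by Groeneboom (1989) and Janson et al. (2010). In our problem the curved mean path is not given in advance. It is the upper envelope of $N$ random paths.

The constant-order term combines two further known mechanisms. Near a fixed time, the highest of many Brownian paths form the process of Brown and Resnick (1977), and local exceedance probabilities involve functionals of the type introduced by Pickands (1969). Near its own maximum, a Brownian path looks like a two-sided Bessel process (Asmussen et al. 1995), and this convergence is mixing (Ivanovs 2018). Randomly shifted Gumbel limits also arise for particles in a different kind of common environment; see Das et al. (2023).

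## 3. Model and preliminaries

***Normalization.*** Let $L=\log N$ and $a=\sqrt2\,\sigma_A/\sigma$. Measuring time in units of $\sigma^2/(2\beta^2)$ and backlog in units of $\sigma^2/(2\beta)$ gives
$$M_N:=\frac{2\beta}{\sigma^2}\max_{i\le N}Q_i(\beta)=\max_{i\le N}\sup_{t\ge0}\big(S_i(t)+V(t)\big),\qquad S_i(t)=\sqrt2B_i(t)-t.$$
The $B_i$ and $V/a$ are independent standard Brownian motions. We extend $V$ to a two-sided Brownian motion, which does not affect $M_N$. The scales that govern the corrections are
$$\ell=(4aL)^{2/3},\qquad \lambda=a\sqrt\ell=\frac{\ell^2}{4L}=(4a^4L)^{1/3},\qquad \nu=\tfrac12\log(4\pi L).$$
We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $\kappa_3$ for the third cumulant.

***Cost function.*** Let $h^{(N)},b^{(N)}>0$ be the holding and backorder costs, and let $\gamma_N=Nh^{(N)}/(Nh^{(N)}+b^{(N)})$. With net capacity $\beta$ and base-stock level $I/\beta$, the expected cost in Meijer et al. (2024) is $F_N(I,\beta)=C_N(I)/\beta+\beta N$, where
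$$C_N\Big(\frac{\sigma^2x}{2}\Big)=Nh^{(N)}\frac{\sigma^2}{2}c_N(x),\qquad c_N(x)=x-1-\frac{a^2}{2}+\frac{1}{\gamma_N}\mathbb E(M_N-x)^+ .$$
We use this formula for all real $x$. The regime is *balanced* if $\gamma_N\to\gamma\in(0,1)$, *efficiency-driven* if $\gamma_N\to1$, and *quality-driven* if $\gamma_N\to0$.

A *rule* is a pair $(x,\hat c)$ with $\hat c>0$. It prescribes $I=\sigma^2x/2$ and $\beta=(h^{(N)}\sigma^2\hat c/2)^{1/2}$. Its *gap* is $\mathcal E_N=F_N(I,\beta)/\min F_N-1$.

### 3.1. Preliminary results

The first lemma restates the cost decomposition of Meijer et al. (2024) in a convenient form.

**Lemma 3.1.** *The function $c_N$ is minimized at the $(1-\gamma_N)$-quantile $x^*$ of $M_N$. With $c^*=c_N(x^*)$,*
$$\mathcal E_N=\frac{c_N(x)-c^*+(\sqrt{\hat c}-\sqrt{c^*})^2}{2\sqrt{\hat c\,c^*}},\qquad c_N(x)-c^*=\frac1{\gamma_N}\int_{x^*}^x\big(\mathbb P(M_N\le y)-(1-\gamma_N)\big)\,dy.$$

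**Definition 3.2.** Let $X$, $G$, $B$, and $R$ be independent, where

- $X$ is standard normal and $\mathbb P(G\le y)=\exp(-e^{-y})$;
- $B$ is a two-sided standard Brownian motion;
- $(R(s))_{s\ge0}$ and $(R(-s))_{s\ge0}$ are independent three-dimensional Bessel processes started at $0$.

Let $Z=\max_{u\in\mathbb R}(B(u)-u^2)$, and let $T$ be the almost surely unique maximizer. For a deterministic function $f\ge0$, put
$$\mathcal H(f)=\mathbb E\sup_{s\in\mathbb R}\exp\big(\sqrt2B(s)-|s|-f(s)\big).$$
Let $H=\mathcal H(aR)$, which is a function of $R$. Define
$$k_0=\mathbb E[G+\log H],\quad k_1=\mathbb EZ,\quad k_2=\lim_{r\to\infty}\big(\operatorname{Var}(Z-B(-r))-r\big),\quad k_3=\lim_{r\to\infty}\kappa_3(Z-B(-r)).$$

**Lemma 3.3.** *Almost surely, $1\le H<\infty$. The limits $k_2$ and $k_3$ exist, and they are approached with error $O(e^{-cr^3})$ for some $c>0$.*

The constant $k_0$ depends on $a$ and is finite by Theorem 4.1. The other three are universal. The value computed by Janson et al. (2010) gives $k_1=2^{-1/3}\cdot0.99619\ldots\approx0.7907$.

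## 4. Stochastic Demand

### 4.1. Extreme value limit

The process $B_N(u)=(V(L+\ell u)-V(L))/\lambda$ is a two-sided standard Brownian motion. Let $Z_N$ and $T_N$ be the maximum and the maximizer of $B_N(u)-u^2$.

**Theorem 4.1 (Expansion to constant order).** *Define $Y_N$ by*
$$M_N=L+V(L)+\lambda Z_N-\tfrac12\log(4\pi L)+2a^2T_N^3+Y_N .\tag{2}$$
*Then, as $N\to\infty$,*
$$\Big(\frac{V(L)}{a\sqrt L},\,Z_N,\,T_N,\,Y_N\Big)\xrightarrow{d}\big(X,\,Z,\,T,\,G+\log H\big).$$
*Moreover, $\limsup_N\mathbb E|Y_N|^p<\infty$ for every $p\ge1$.*

The intuition is as follows. At time $t$ the highest of the $S_i$ is near $2\sqrt{tL}-t$, a curve that peaks at $t=L$. Moving a distance $s$ from the peak costs about $s^2/(4L)$ and can gain about $a\sqrt s$ from the demand. These effects balance at $s=\ell$, which produces $\lambda Z_N$. The asymmetry of the curve produces $2a^2T_N^3$. Only a bounded time interval around the best time contributes to the maximum. On that interval the demand falls away like $aR$, and the competition among the $N$ servers produces $G+\log H$.

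For the proof, set
$$g(t)=(\sqrt t-\sqrt L)^2,\qquad \xi_i(t)=\sqrt2B_i(t)-2\sqrt{tL},\qquad U(t)=V(t)-V(L)-g(t).$$
Then
$$S_i(t)+V(t)=L+V(L)+\xi_i(t)+U(t).\tag{3}$$
Let $w=\lceil\ell\log L\rceil$, $r=w/\ell$, and $J=[L-w,L+w]$. Let $U^*=\max_JU\ge0$, attained at $\tau$, and let $D=U^*-U$. Write $M_N^J=\max_{i\le N}\max_J(S_i+V)$ and
$$Y_N^J=M_N^J-L-V(L)-U^*+\nu=\max_{i\le N}\max_{t\in J}\big(\xi_i(t)+\nu-D(t)\big).$$
A sequence of events is called *rare* if its probabilities are $O(L^{-q})$ for every $q$. We write $\|\cdot\|_p$ for the $p$th moment norm. Theorem 4.1 rests on four lemmas.

**Lemma 4.2 (Localization).** *The event $\{M_N\ne M_N^J\}$ is rare, and $\|M_N-M_N^J\|_p\to0$ for every $p$.*

**Lemma 4.3 (Parabolic approximation).** *For every $p$, $\|U^*-\lambda Z_N-2a^2T_N^3\|_p\to0$.*

**Lemma 4.4 (Moments).** *For every $p$, $\|Y_N^J\|_p=O(1)$.*

**Lemma 4.5 (Shifted Gumbel limit).** *We have $(B_N,Y_N^J)\xrightarrow{d}(B,G+\log H)$, with locally uniform convergence in the first coordinate.*

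### 4.2. Distribution function and quantiles

Define
$$m_N=L+k_1\lambda-\tfrac12\log(4\pi L)+k_0,\qquad s_N=a\sqrt L+\frac{k_2\lambda^2}{2a\sqrt L}.$$

**Theorem 4.6 (Edgeworth expansion).** *As $N\to\infty$, the following hold.*

*(a) We have $\mathbb EM_N=m_N+o(1)$ and, uniformly in $z\in\mathbb R$,*
$$\mathbb P(M_N\le m_N+s_Nz)=\Phi(z)-\frac{2ak_3}{3\sqrt L}(z^2-1)\phi(z)+o(L^{-1/2}).$$

*(b) Uniformly for bounded $z$, the $\Phi(z)$-quantile of $M_N$ is $q_N(z)+o(1)$, where*
$$q_N(z)=L+az\sqrt L+k_1(4a^4L)^{1/3}+2^{1/3}a^{5/3}k_2\,z\,L^{1/6}-\tfrac12\log(4\pi L)+k_0+\tfrac23a^2k_3(z^2-1).$$

*(c) The Kolmogorov distance in (1) satisfies*
$$\sup_{x}\Big|\mathbb P\Big(\frac{M_N-L}{a\sqrt L}\le x\Big)-\Phi(x)\Big|=\frac{k_1(4a)^{1/3}}{\sqrt{2\pi}}L^{-1/6}+O(L^{-1/3}).$$

### 4.3. Solution and convergence of the minimization problem

Let $z=\Phi^{-1}(1-\gamma_N)$ and
$$x^A=L+az\sqrt L,\qquad c^A=L-1-\frac{a^2}2+\frac{a\phi(z)}{\gamma_N}\sqrt L .$$
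We compare four rules. The first two are from Meijer et al. (2024, Sections 5.2 and 6).

- The *normal rule* is $(x^A,c^A)$.
- The *mixed rule* consists of the minimizer and the minimum of $c_N$ after $M_N$ is replaced by $L+a\sqrt L\,X+G$.
- The *cube-root rule* is $(x^A+k_1\lambda,\;c^A+k_1\lambda)$.
- The *full rule* is $(q_N(z),\;c^A+k_1\lambda)$.

**Theorem 4.7 (Order bounds).** *In the balanced regime:*

*(a) the normal rule and the mixed rule both have*
$$\mathcal E_N\sim\frac{k_1^2\,a^{5/3}\,\phi(\Phi^{-1}(1-\gamma))}{2^{2/3}\,\gamma}\,(\log N)^{-5/6};$$

*(b) the cube-root rule has $\mathcal E_N=O((\log N)^{-7/6})$;*

*(c) the full rule has $\mathcal E_N=o((\log N)^{-3/2})$.*

*Furthermore:*

*(d) whenever $\liminf_N\gamma_N>0$, and in particular in the efficiency-driven regime, the normal rule has $\mathcal E_N=O((\log N)^{-5/6})$.*

Thus, for fixed $\sigma_A>0$, adding a Gumbel variable does not change the leading term of the gap. The cube-root rule reduces its order and needs only the number $k_1$.

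## 5. General service and arrival processes

In this section the $S_i$ are i.i.d. random walks or Lévy processes started at $0$. The process $V$ is an independent one of the same type, with $\mathbb EV(1)=0$ and $\operatorname{Var}V(1)=a^2\in(0,\infty)$. Random walks are evaluated at $\lfloor t\rfloor$. As before, $M_N=\max_{i\le N}\sup_{t\ge0}(S_i(t)+V(t))$.

Let $\Lambda(\theta)=\log\mathbb Ee^{\theta S_1(1)}$. Assume that $S_1(1)$ is not constant and that, for some $\theta_0>0$, $\Lambda$ is finite near $\theta_0$ and $\Lambda(\theta_0)=0$. Then $\Lambda_1=\Lambda'(\theta_0)$ and $\Lambda_2=\Lambda''(\theta_0)$ are positive. Put
$$t_N=\frac{L}{\theta_0\Lambda_1},\qquad \lambda=\frac{(2a^4\Lambda_2L)^{1/3}}{\Lambda_1},\qquad \ell=\frac{\lambda^2}{a^2}.$$
For the model of Section 3, $\Lambda(\theta)=\theta^2-\theta$, and these scales are the earlier ones.

**Theorem 5.1.** *As $N\to\infty$,*
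$$\Big(\frac{V(t_N)}{a\sqrt{t_N}},\ \frac{M_N-L/\theta_0-V(t_N)}{\lambda}\Big)\xrightarrow{d}(X,Z).$$

To cover the $GI/GI/1$ fork-join queue, let the steps of $S_i$ be the service times minus the mean interarrival time. Let the steps of $V$ be the mean interarrival time minus the interarrival times. Then $M_N$ is distributed as the longest steady-state waiting time, and Theorem 5.1 implies and refines the normal limit for it in Schol et al. (2025). The continuous-time case includes the Lévy version of (1) anticipated by Meijer et al. (2024), under the assumptions above.

## 6. Conclusions

The main error in the normal approximation of the largest backlog has order $(\log N)^{1/3}$. It arises because the time at which the supremum is attained adapts to the demand path. We identified this term and all later ones down to constant order, and used them to obtain sharp gaps for the existing rules and smaller gaps for new ones.

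The results are asymptotic in powers of $\log N$, and we make no claim about accuracy at a given moderate $N$. We have not evaluated $k_0$, $k_2$, or $k_3$ numerically. The quality-driven regime and the constant-order term for general input are not treated here.

## Appendix A. Proofs

Throughout, $N$ is large, and $c,C$ are positive constants that do not depend on $N$. For $\rho,\mu,s>0$ and $x\in\mathbb R$ we use
$$\mathbb P\big(\exists t\ge0:\sqrt2B(t)\ge\rho t+x\big)\le e^{-\rho x},\qquad \mathbb P\big(\exists t\ge s:B(t)\ge\mu t\big)\le e^{-\mu^2s/2}.\tag{4}$$
The second bound follows from the first, since $\mu t\ge\mu(t+s)/2$ for $t\ge s$. It gives $\mathbb P(|T|\ge n)\le2e^{-n^3/2}$. Also, $Z\le\frac14+\sup_u(B(u)-|u|)$ has moments of all orders.

If a random variable has norm $O(L)$ for every $p$, then by Hölder's inequality its restriction to a rare event tends to zero in every $\|\cdot\|_p$.

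### A.1. Proofs of Section 3

**Proof of Lemma 3.1.** Each $Q_i$ is exponential, so $M_N$ has no atoms. Hence $c_N'(x)=\gamma_N^{-1}(\mathbb P(M_N\le x)-(1-\gamma_N))$, which gives the minimizer and the integral formula. The cost of the rule $(x,\hat c)$ is
$$N\big(h^{(N)}\sigma^2/2\big)^{1/2}\big(c_N(x)/\sqrt{\hat c}+\sqrt{\hat c}\big).$$
It is smallest at $(x^*,c^*)$. Dividing by that value gives the formula for $\mathcal E_N$. ∎

**Proof of Lemma 3.3.** For an integer $K\ge1$, let $\mathcal H_K(f)$ be defined as $\mathcal H(f)$ with the supremum restricted to $|s|\le K$. Put
$$\Theta_K(f)=\sum_{k\in\mathbb Z,\ |k|\ge K}\exp\Big(-\tfrac12\inf_{[k-1,k+1]}f\Big).$$
By independence of increments and symmetry, $\mathbb E\max_{s\in[k,k+1]}e^{\sqrt2B(s)-|s|}$ is the same finite number for every $k\in\mathbb Z$. Therefore $\mathcal H_K(f)<\infty$ and
$$0\le\mathcal H(f)-\mathcal H_K(f)\le C\,\Theta_K(f).\tag{5}$$
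Almost surely, $R(s)\ge|s|^{1/3}$ for all large $|s|$ (Dvoretzky and Erdős 1951). So $\Theta_K(aR)$ is finite and decreases to $0$ as $K\to\infty$, and $H<\infty$. Taking $s=0$ gives $H\ge1$.

Next let $Z^{(r)}=\max_{u\ge-r}(B(u)-u^2)$. Since $0\le Z-Z^{(r)}\le Z\mathbf 1\{T<-r\}$, every norm of this difference is $O(e^{-cr^3})$. For $r\le r'\le r+1$, the variable $Z^{(r)}-B(-r')$ is the sum of $Z^{(r)}-B(-r)$ and an independent $\mathcal N(0,r'-r)$ variable. Hence $\operatorname{Var}(Z-B(-r))-r$ and $\kappa_3(Z-B(-r))$ vary by $O(e^{-cr^3})$ on $[r,r+1]$, for a smaller $c$. Summing over unit intervals proves the claim. ∎

### A.2. Proofs of Section 4.1

The function $g$ is convex, and for $t\in J$,
$$g(t)\ge\frac{(t-L)^2}{5L},\qquad |g'(t)|\le\frac{C|t-L|}{L}\le1.\tag{6}$$
Let $J_j=[L+j,L+j+1]$ for $-w\le j<w$, and let $D_j=\min_{J_j}D$. We first prove three auxiliary lemmas.

**Lemma A.1.** *For $t\in J$, let $\rho_t=\sqrt{L/t}$ and $\bar F_t(x)=N\,\mathbb P(\xi_1(t)+\nu>x)$. Uniformly in $t\in J$ and in $j$:*

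*(i) $\bar F_t(x)\le2e^{-\rho_tx}$ for all $x$, and $\bar F_t(x)\to e^{-x}$ locally uniformly in $x$;*

*(ii) $\bar F_t(-y)\ge ce^{y/2}$ for $0\le y\le\sqrt L$;*

*(iii) for all $y\in\mathbb R$ and $d\ge0$,*
$$N\,\mathbb P\Big(\max_{J_j}\xi_1+\nu>y+d\Big)\le C\max(e^{-y/2},e^{-2y})\,e^{-d/2}.$$

*Proof.* The density of $\xi_1(t)+\nu$, multiplied by $N$, is
$$\rho_t\,e^{(\rho_t-1)\nu}\exp\Big(-\rho_tx-\frac{(x-\nu)^2}{4t}\Big).$$
Uniformly on $J$, we have $\rho_t\to1$ and $(\rho_t-1)\nu\to0$. This gives (i). Integrating over $[-y,-y+1]$ gives (ii).

For (iii), let $t=L+j$. Then $\max_{J_j}\xi_1\le\xi_1(t)+\zeta$, where $\zeta=\sqrt2\max_{0\le s\le1}(B_1(t+s)-B_1(t))\ge0$ is independent of $\xi_1(t)$. By (i), the left side of (iii) is at most $2e^{-\rho_t(y+d)}\mathbb Ee^{2\zeta}$. Finally, $\rho_t\in[\frac12,2]$. ∎

**Lemma A.2.** *For $2\le n\le r$, the event $\Omega_n=\{U(L+\ell u)<-\lambda\text{ for all }n\le|u|\le r\}$ satisfies $\mathbb P(\Omega_n^c)\le2e^{-n^3/8}$. Moreover, $A=\sum_je^{-D_j/2}$ satisfies $\mathbb P(A>x)\le Cx^{-1/2}$ for all $x\ge1$.*

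*Proof.* By (6), $U(L+\ell u)/\lambda\le B_N(u)-\frac45u^2$. For $|u|\ge n\ge2$ we have $\frac45u^2-1\ge n|u|/2$. The first claim follows from (4).

Let $2\le n\le r-2$, and consider an interval $J_j=[t,t+1]$ that meets $[L-n\ell,L+n\ell]$. There are at most $3n\ell$ such intervals. Let $O$ be the oscillation of $U$ on $J_j$, and put
$$P^+=\max_{0\le s\le\ell}\big(U(t+1+s)-U(t+1)\big),\qquad P^-=\max_{0\le s\le\ell}\big(U(t-s)-U(t)\big).$$
All times involved lie in $J$, so $D_j\ge\frac12(P^++P^-)-O$. The three variables on the right are independent, and $\mathbb Ee^{O/2}\le C$ by (6).

On the time range involved, $|g'|\le Cn\ell/L\le C'n\ell^{-1/2}$. For $\mu,y\ge0$, the law of the running maximum gives
$$\mathbb P\Big(\max_{0\le s\le\ell}(B(s)-\mu s)\le y\Big)=\Phi\Big(\frac{\mu\ell+y}{\sqrt\ell}\Big)-e^{-2\mu y}\Phi\Big(\frac{\mu\ell-y}{\sqrt\ell}\Big)\le\frac y{\sqrt\ell}+2\mu y.$$
Thus $\mathbb P(P^\pm\le y)\le Cny\ell^{-1/2}$, and so $\mathbb Ee^{-P^\pm/4}\le Cn\ell^{-1/2}$. It follows that $\mathbb Ee^{-D_j/2}\le Cn^2/\ell$. These intervals therefore contribute at most $Cn^3$ to $\mathbb EA$.

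On $\Omega_n$, the remaining intervals contribute at most $2we^{-\lambda/2}\le1$ to $A$. Hence, for $x>1$,
$$\mathbb P(A>x)\le2e^{-n^3/8}+\frac{Cn^3}{x-1}.$$
For $64\le x\le2w$, take $n=\min(x^{1/6},r-2)$ and note that $e^{-(r-2)^3/8}\le(2w)^{-1/2}$. For $x>2w$ the probability is zero, and for $x<64$ the claim holds with $C\ge8$. ∎

**Lemma A.3.** *Fix $K$ and $y$. Uniformly over $t$ with $[t-K,t+K]\subset J$ and over continuous $f\ge0$ with $f(0)=0$,*
$$N\,\mathbb P\Big(\max_{|s|\le K}\big(\xi_1(t+s)+\nu-f(s)\big)>y\Big)=e^{-y}\mathcal H_K(f)+o(1).$$

*Proof.* Let $t_0=t-K$ and $S'(s)=S_1(t_0+s)-S_1(t_0)$. This process is independent of $\xi_1(t_0)$. For $0\le s\le2K$,
$$\xi_1(t_0+s)-\xi_1(t_0)-S'(s)=g(t_0+s)-g(t_0),$$
and by (6) this is bounded in absolute value by some $\epsilon_N\to0$.

Put $\zeta=\max_{0\le s\le2K}(S'(s)-f(s-K))$. The quantity in the lemma lies between $\mathbb E\bar F_{t_0}(y-\zeta+\epsilon_N)$ and $\mathbb E\bar F_{t_0}(y-\zeta-\epsilon_N)$. Since $f\ge0$ and $f(0)=0$, we have $|\zeta|\le\max_{[0,2K]}|S'|$. This bound does not involve $f$ and has all exponential moments. By Lemma A.1(i) and dominated convergence, both expectations equal $e^{-y}\mathbb Ee^\zeta+o(1)$, uniformly.

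Under the probability measure with density $e^{S'(K)}$, the process $S'(K+s)-S'(K)$, $|s|\le K$, has the law of $\sqrt2B(s)-|s|$. Therefore $\mathbb Ee^\zeta=\mathcal H_K(f)$. ∎

**Proof of Lemma 4.2.** By Lemma A.1(ii) with $y=\lambda/2\ge\nu$, the event $\{\max_i\xi_i(L)<-\lambda\}$ is rare. Off this event, $M_N^J\ge L+V(L)-\lambda$.

For $t\notin J$ we have $g(t)\ge w^2/(5L)>3\lambda$. By (3), it suffices to show that, off a rare event,
$$V(t)-V(L)\le g(t)/3\quad\text{and}\quad\max_i\xi_i(t)\le g(t)/3\qquad\text{for all }t\ge0,\ t\notin J.$$
Convexity and (6) give $g(t)\ge w|t-L|/(5L)$ outside $J$. By (4), the first inequality fails with probability at most $2e^{-cw^3/L^2}=2e^{-c'r^3}$. This event is rare because $r\ge\log L$.

For the second inequality, take an integer $k\ge1$ and $\rho=\sqrt{L/k}$. For $t\in[k-1,k]$,
$$2\sqrt{tL}=\rho t+L/\rho-\rho(\sqrt k-\sqrt t)^2\ge\rho t+L/\rho-\rho/k.$$
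Let $g_k$ be the infimum of $g$ over $[k-1,k]\setminus J$. By (4) and a union bound over $i$, the inequality fails on this set with probability at most
$$\exp\big(L/k^2-\tfrac13g_k\sqrt{L/k}\,\big).$$
We bound the exponent in three ranges.

- For $k\le L/2$, we have $g_k\ge L/12$, and the exponent is at most $Lk^{-1/2}(1-\sqrt L/36)\le-\sqrt L$.
- For $L/2<k\le4L$, the exponent is at most $1-\lambda/2$.
- For $k>4L$, we have $g_k\ge k/5$, and the exponent is at most $1-\sqrt{kL}/15$.

The sum over $k$ is $O(L^{-q})$ for every $q$. Finally,
$$S_1(L)+V(L)\le M_N^J\le M_N\le\max_{i\le N}\sup_{t\ge0}\big(\sqrt2B_i(t)-t/2\big)+\sup_{t\ge0}\big(V(t)-t/2\big).$$
The suprema on the right are exponential variables, so $\|M_N\|_p$ and $\|M_N^J\|_p$ are $O(L)$. The moment statement follows. ∎

**Proof of Lemma 4.3.** Taylor's formula gives $g(L+s)=s^2/(4L)-s^3/(8L^2)+O(s^4/L^3)$ for $|s|\le w$. Since $\ell^3=16a^2L^2$,
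$$U(L+\ell u)=\lambda\big(B_N(u)-u^2\big)+2a^2u^3+O(u^4/\lambda),\qquad |u|\le r.$$
Let $T_N'=(\tau-L)/\ell$. Off the rare event $\{|T_N|>r\}$, we have $U^*\ge U(L+\ell T_N)$, and hence
$$-CT_N^4/\lambda\le U^*-\lambda Z_N-2a^2T_N^3\le2a^2\big((T_N')^3-T_N^3\big)+C(T_N')^4/\lambda .$$
On the same event, $B_N(T_N')-(T_N')^2\ge Z_N-O(r^3/\lambda)$. The law of $B_N$ does not depend on $N$, and $B_N(u)-u^2$ has a unique maximizer and tends to $-\infty$. It follows that $T_N'-T_N\to0$ in probability.

We have $|T_N'|\le r$ and $\mathbb P(|T_N'|\ge n)\le\mathbb P(\Omega_n^c)$ for $2\le n\le r$. So $T_N'$, like $T_N$, has bounded moments of all orders. Both bounds above thus tend to zero in every $\|\cdot\|_p$. The rare event is negligible because $0\le U^*\le\lambda\sup_u(B_N(u)-\frac45u^2)$. ∎

**Proof of Lemma 4.4.** Let $y\ge0$. By Lemma A.1(iii) and a union bound, $\mathbb P(Y_N^J>y\mid V)\le Ce^{-y/2}A$. Lemma A.2 then gives
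$$\mathbb P(Y_N^J>y)\le Ce^{-y/4}+\mathbb P(A>e^{y/4})\le Ce^{-y/8}.$$
In the other direction, $Y_N^J\ge\max_i\xi_i(\tau)+\nu$, and $\tau$ is a function of $V$. By Lemma A.1(ii),
$$\mathbb P(Y_N^J\le-y)\le\exp(-ce^{y/2}),\qquad 0\le y\le\sqrt L.$$
In particular, $\{Y_N^J\le-\sqrt L\}$ is rare. Its contribution is negligible because $\|(Y_N^J)^-\|_p\le\|\xi_1(\tau)\|_p=O(L)$. ∎

**Proof of Lemma 4.5.** Fix $y\in\mathbb R$, an integer $n\ge3$, and a continuous function $\chi:C[-n,n]\to[-1,1]$. We show that
$$\limsup_{N\to\infty}\Big|\mathbb E\big[\chi(B_N)\mathbf 1\{Y_N^J\le y\}\big]-\mathbb E\chi(B)\;\mathbb P(G+\log H\le y)\Big|\le2e^{-(n-1)^3/8}.\tag{7}$$
This proves the lemma. Indeed, $\chi$ is also a continuous function of the path on any larger interval, so $n$ can then be sent to infinity.

*Step 1: Conditioning on demand.* For $\omega\in C[-n,n]$ with unique maximizer $u_\omega$, define
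$$f^\omega(s)=\lambda\big(\omega(u_\omega)-\omega(u_\omega+s/\ell)\big)\quad\text{if }|u_\omega+s/\ell|\le n,$$
and $f^\omega(s)=\infty$ otherwise. Let $\omega_N(u)=U(L+\ell u)/\lambda$ for $|u|\le n$. On $\Omega_{n-1}$ we have $|\tau-L|<(n-1)\ell$, and $f^{\omega_N}(s)=D(\tau+s)$ wherever $f^{\omega_N}$ is finite.

Let $\pi=\mathbb P(\max_J(\xi_1+\nu-D)>y\mid V)$. Then $\mathbb P(Y_N^J\le y\mid V)=(1-\pi)^N$, which differs from $e^{-N\pi}$ by at most $1/N$.

Fix an integer $K\ge1$ and work on $\Omega_{n-1}$. Lemma A.3 gives the contribution of $[\tau-K,\tau+K]$ to $N\pi$. The rest of $J$ is covered by the intervals $J_j$ not contained in $[\tau-K,\tau+K]$. These are of two kinds.

- If $J_j\subset[L-n\ell,L+n\ell]$, then $J_j-\tau\subset[k-1,k+1]$ for $k=\lceil L+j-\tau\rceil$. These integers $k$ are distinct and satisfy $|k|\ge K$.
- Otherwise $D_j\ge\lambda$, by the definition of $\Omega_{n-1}$.

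Lemma A.1(iii) and $we^{-\lambda/2}\to0$ now give
$$\big|N\pi-e^{-y}\mathcal H_K(f^{\omega_N})\big|\le C_y\Theta_K(f^{\omega_N})+o(1),$$
where the $o(1)$ term is deterministic. Write $\Pi_K(f)=\exp(-e^{-y}\mathcal H_K(f))$ and $\bar\Theta_K=\min(1,C_y\Theta_K)$. We obtain
$$\Big|\mathbb E\big[\chi(B_N)\mathbf 1\{Y_N^J\le y\}\big]-\mathbb E\big[\chi(B_N)\Pi_K(f^{\omega_N})\big]\Big|\le\mathbb P(\Omega_{n-1}^c)+\mathbb E\bar\Theta_K(f^{\omega_N})+o(1).\tag{8}$$

*Step 2: Change of measure.* We have $\omega_N=B_N-g_N$, where $g_N(u)=g(L+\ell u)/\lambda$ converges to $u^2$ in $C^1[-n,n]$. By the Cameron–Martin theorem, the law of $\omega_N$ converges in total variation to the law $\mathbb P_0$ of $(B(u)-u^2)_{|u|\le n}$. The same theorem shows that $\mathbb P_0$ is absolutely continuous with respect to the law of $B$ on $[-n,n]$. With $\tilde\chi(\omega)=\chi(u\mapsto\omega(u)+u^2)$, we also have $\mathbb E|\chi(B_N)-\tilde\chi(\omega_N)|\to0$.

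We use two classical facts.

- A Brownian path on a compact interval attains its maximum at a time with the arcsine law. The two pieces of the path, read away from that time, subtracted from the maximum, and rescaled to unit duration, are independent Brownian meanders, independent of that time (Denisov 1984).
- The law of the meander is absolutely continuous with respect to that of the three-dimensional Bessel process on $[0,1]$ started at $0$ (Imhof 1984).

Let $u^\circ$ have the arcsine law on $[-n,n]$, independently of $R$, and put $\omega^\circ(u)=R(-u^\circ)-R(u-u^\circ)$. By these facts, $\mathbb P_0$ has a density with respect to the law of $\omega^\circ$. Let $\Psi$ be this density evaluated at $\omega^\circ$. Up to $o(1)$, the two expectations in (8) that involve $\omega_N$ are
$$\mathbb E\big[\Psi\,\tilde\chi(\omega^\circ)\,\Pi_K(f^{\omega^\circ})\big]\qquad\text{and}\qquad\mathbb E\big[\Psi\,\bar\Theta_K(f^{\omega^\circ})\big].\tag{9}$$

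*Step 3: Passing to the limit.* Wherever it is finite, $f^{\omega^\circ}$ equals $aR_\ell$, where $R_\ell(s)=\sqrt\ell\,R(s/\ell)$ has the same law as $R$. The second expectation in (9) is thus at most $\mathbb E[\Psi\bar\Theta_K(aR_\ell)]$. This tends to zero as $K\to\infty$, uniformly in $\ell$, because $\Psi$ is integrable and $\Theta_K(aR)\to0$ almost surely.

For fixed $K$, we have $\Pi_K(f^{\omega^\circ})=\Pi_K(aR_\ell)$ with probability tending to one. The latter variable is measurable with respect to $\mathcal G_{K/\ell}$, where $\mathcal G_\delta=\sigma(R(s):|s|\le\delta)$. By Blumenthal's zero-one law and reverse martingale convergence,
$$\mathbb E\big[\Psi\tilde\chi(\omega^\circ)\mid\mathcal G_\delta\big]\to\mathbb E\big[\Psi\tilde\chi(\omega^\circ)\big]=\mathbb E\chi(B)\quad\text{in mean, as }\delta\downarrow0.$$
So the first expectation in (9) tends to $\mathbb E\chi(B)\,\mathbb E\Pi_K(aR)$. By (5), as $K\to\infty$,
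$$\mathbb E\Pi_K(aR)\to\mathbb E\exp(-e^{-y}H)=\mathbb P(G+\log H\le y).$$
Together with (8) and Lemma A.2, this proves (7). ∎

**Proof of Theorem 4.1.** By the definitions,
$$Y_N=Y_N^J+(M_N-M_N^J)+(U^*-\lambda Z_N-2a^2T_N^3).$$
Lemmas 4.2–4.4 give the moment bound and show that $Y_N-Y_N^J\to0$ in probability.

Outside an event of probability at most $2e^{-n^3/2}$, the pair $(Z_N,T_N)$ equals the maximum and maximizer of $B_N(u)-u^2$ over $[-n,n]$. These are almost surely continuous functionals of the path. Lemma 4.5 therefore gives $(Z_N,T_N,Y_N)\xrightarrow{d}(Z,T,G+\log H)$.

The variable $V(L-w)$ is independent of $Y_N^J$ and of $B_N$ on $[-r,r]$ jointly, and $(V(L)-V(L-w))/\sqrt L\to0$ in probability. This supplies the independent normal coordinate. ∎

### A.3. Proofs of Sections 4.2 and 4.3

**Proof of Theorem 4.6.** Put $\Delta=M_N^J-V(L-w)$. It depends only on the $B_i$ and on the increments of $V$ over $J$. So it is independent of $V(L-w)\sim\mathcal N(0,s^2)$, where $s^2=a^2(L-w)$. Furthermore,
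$$\Delta=L-\nu+\lambda\big(Z_N-B_N(-r)\big)+\big(Y_N^J+U^*-\lambda Z_N\big).$$
By Lemmas 4.3 and 4.4, the last bracket is bounded in every $\|\cdot\|_p$. Its mean tends to $k_0$, by Lemma 4.5, uniform integrability, and the symmetry of $T$.

Let $m=\mathbb E\Delta=\mathbb EM_N^J$, $\bar\Delta=\Delta-m$, and $v=\operatorname{Var}\Delta$. We have $\|Z_N-B_N(-r)\|_p=O(\sqrt r)$ and $\lambda^2r=a^2w$. Lemma 3.3 then gives
$$m=m_N+o(1),\qquad v=a^2w+k_2\lambda^2+O(\sqrt w),\qquad \mathbb E\bar\Delta^3=k_3\lambda^3+O(w),\qquad \mathbb E\bar\Delta^4=O(w^2).\tag{10}$$
With Lemma 4.2, this proves the statement about the mean. Since $\sqrt w=o(\sqrt L)$ and $\lambda^4=o(L^{3/2})$, we also have $\varsigma:=\sqrt{s^2+v}=s_N+o(1)$.

Taylor's formula gives, uniformly in $x$,
$$\mathbb P(M_N^J-m\le x)=\mathbb E\Phi\Big(\frac{x-\bar\Delta}s\Big)=\Phi\Big(\frac xs\Big)+\frac{v}{2s^2}\Phi''\Big(\frac xs\Big)-\frac{\mathbb E\bar\Delta^3}{6s^3}\Phi'''\Big(\frac xs\Big)+O\Big(\frac{w^2}{L^2}\Big).$$
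Apply the same expansion with an $\mathcal N(0,v)$ variable in place of $\bar\Delta$. It shows that the first two terms on the right sum to $\Phi(x/\varsigma)+O(w^2/L^2)$. Now
$$\frac{w^2}{L^2}=o(L^{-1/2}),\qquad\frac{\mathbb E\bar\Delta^3}{6s^3}=\frac{2ak_3+o(1)}{3\sqrt L},\qquad\Phi'''(z)=(z^2-1)\phi(z).$$
Take $x=m_N-m+s_Nz$. Uniformly in $z$, we have $\Phi(x/\varsigma)=\Phi(z)+o(L^{-1/2})$ and $\Phi'''(x/s)=\Phi'''(z)+o(1)$. Lemma 4.2 allows us to replace $M_N^J$ by $M_N$, which proves (a).

For (b), write the quantile as $m_N+s_Nz'$. By (a), $z'-z\to0$, and then
$$z'=z+\frac{2ak_3}{3\sqrt L}(z^2-1)+o(L^{-1/2}).$$
Multiply by $s_N$ and use $\lambda^2/(2a\sqrt L)=2^{1/3}a^{5/3}L^{1/6}$.

For (c), note that $s_N/(a\sqrt L)=1+O(L^{-1/3})$ and $(m_N-L)/(a\sqrt L)=k_1(4a)^{1/3}L^{-1/6}+O(L^{-1/3})$. By (a), uniformly in $x$,
$$\mathbb P\Big(\frac{M_N-L}{a\sqrt L}\le x\Big)=\Phi(x)-k_1(4a)^{1/3}L^{-1/6}\phi(x)+O(L^{-1/3}).\qquad∎$$

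**Proof of Theorem 4.7.** Assume that $\gamma_N$ is bounded away from zero, and keep the notation of the preceding proof. The third derivative of $y\mapsto\mathbb E(sX+y)^+$ is bounded by $C/s^2$. Expanding to second order, once with $\bar\Delta$ and once with an $\mathcal N(0,v)$ variable, gives
$$\sup_x\big|\mathbb E(M_N^J-x)^+-\mathbb E(m+\varsigma X-x)^+\big|=O(w^{3/2}/L)=O\big((\log L)^{3/2}\big).$$
Let $\tilde c$ be $c_N$ with $M_N$ replaced by $m_N+a\sqrt L\,X$. Since $\varsigma=a\sqrt L+O(L^{1/6})$, Lemma 4.2 and (10) give
$$\sup_x|c_N(x)-\tilde c(x)|=O(L^{1/6}).\tag{11}$$
The function $\tilde c$ has minimizer $x^A+m_N-L$, minimum $c^A+m_N-L$, and second derivative at most $CL^{-1/2}$. In particular,
$$c^*=c^A+k_1\lambda+O(L^{1/6}),\qquad c^*\sim c^A\sim L.\tag{12}$$
For any rule with $\hat c\sim L$, Lemma 3.1 becomes
$$\mathcal E_N=(1+o(1))\Big(\frac{c_N(x)-c^*}{2L}+\frac{(\hat c-c^*)^2}{8L^2}\Big).\tag{13}$$
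By (11),
$$c_N(x^A)-c^*\le C(m_N-L)^2L^{-1/2}+O(L^{1/6})=O(L^{1/6}).$$
Together with (12) and (13), this proves (d).

Now consider the balanced regime, and suppose that $d=x-x^*$ is $O(L^{1/3})$. By Theorem 4.6, uniformly for $y$ between $x^*$ and $x$,
$$\mathbb P(M_N\le y)-(1-\gamma_N)=\frac{\phi(z)+o(1)}{a\sqrt L}(y-x^*)+o(L^{-1/2}).$$
Integrating as in Lemma 3.1 and using (13), we obtain
$$\mathcal E_N=\frac{\phi(z)+o(1)}{4\gamma a}\,\frac{d^2}{L^{3/2}}+o\Big(\frac{|d|}{L^{3/2}}\Big)+O\Big(\frac{(\hat c-c^*)^2}{L^2}\Big).\tag{14}$$
Theorem 4.6(b) and (12) give $d$ and $\hat c-c^*$ for each rule.

- For the normal rule, $d\sim-k_1\lambda$ and $\hat c-c^*=O(L^{1/3})$. Since $\lambda^2/(4a)=2^{-2/3}a^{5/3}L^{2/3}$, formula (14) gives the asymptotics in (a).
- Adding $G$ to $L+a\sqrt L\,X$ changes the distribution function by at most $\mathbb E|G|/(a\sqrt{2\pi L})$. It changes each expected excess by at most $\mathbb E|G|$. The mixed rule is therefore $(x^A+O(1),c^A+O(1))$, and it has the same asymptotic gap.
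- For the cube-root rule, $d$ and $\hat c-c^*$ are both $O(L^{1/6})$. This gives (b).
- For the full rule, $d=o(1)$ and $\hat c-c^*=O(L^{1/6})$. This gives (c). ∎

### A.4. Proof of Section 5

**Proof of Theorem 5.1.** Let $\eta=2\theta_0\lambda/(\Lambda_1\ell)$, which is of order $L^{-1/3}$. The definitions give
$$\ell\Lambda_1\eta=2\theta_0\lambda,\qquad t_N\Lambda_2\eta=\ell\Lambda_1.$$
Put $\theta_v=\theta_0-v\eta$ and $y_v(t)=(L+t\Lambda(\theta_v))/\theta_v$. We have $\Lambda(\theta_v)=-\Lambda_1v\eta+\frac12\Lambda_2v^2\eta^2+O(\eta^3)$ and $L-t_N\Lambda_1v\eta=\theta_vL/\theta_0$. Hence, uniformly for bounded $v$ and all real $u$,
$$y_v(t_N+\ell u)=L/\theta_0+\lambda(v^2-2uv)+O(1+|u|).\tag{15}$$
Similarly, for bounded $u$,
$$(t_N+\ell u)\Lambda'(\theta_u)=L/\theta_0+O(L^{1/3}).\tag{16}$$
In discrete time, rounding the time down does not affect these error terms.

Let $B_N(u)=(V(t_N+\ell u)-V(t_N))/\lambda$ for $u\ge-t_N/\ell$, and let $\Xi_N=(M_N-L/\theta_0-V(t_N))/\lambda$. Fix positive integers $n$ and $1/\epsilon$, and let $\mathcal V=\epsilon\mathbb Z\cap[-n,n]$.

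*Upper bound.* The process $\exp(\theta_vS_i(t)-t\Lambda(\theta_v))$ is a nonnegative martingale with mean one. It reaches $NL$ with probability at most $1/(NL)$. So, with probability at least $1-|\mathcal V|/L$,
$$S_i(t)\le y_v(t)+(\log L)/\theta_v\qquad\text{for all }i\le N,\ t\ge0,\ v\in\mathcal V.$$
On this event, (15) gives, for $t=t_N+\ell u$,
$$\frac{\max_iS_i(t)-L/\theta_0}{\lambda}\le\min_{v\in\mathcal V}(v^2-2uv)+o(1)(1+|u|).$$
For $|u|\le n$, the right side is at most $-u^2+\epsilon^2+o(1)$. For $|u|>n$, the choice $v=\pm n$ bounds it by $-n|u|/2$ when $N$ is large.

Apply Kolmogorov's maximal inequality on the blocks $2^kn\le|u|\le2^{k+1}n$, reversing time for $u<0$. This gives
$$\mathbb P\big(\exists\,|u|>n:\ B_N(u)>n|u|/2\big)\le C\sum_{k\ge0}\frac{2^kn}{4^kn^4}\le Cn^{-3}.$$
Hence, with probability at least $1-Cn^{-3}-o(1)$,
$$\Xi_N\le\sup_{|u|\le n}\big(B_N(u)-u^2\big)+\epsilon^2+o(1).\tag{17}$$
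Here we used that the supremum is nonnegative.

*Lower bound.* Fix $u\in\mathcal V$. Let $t=t_N+\ell u$, rounded down in discrete time, and let $\theta=\theta_u$ and $y=y_u(t)$. Consider the measure $\mathbb P_\theta$ with density $e^{\theta S_1(t)-t\Lambda(\theta)}$. Under $\mathbb P_\theta$, the variable $S_1(t)$ has mean $t\Lambda'(\theta)$. It is a sum of $\lceil t\rceil$ i.i.d. increments, whose variances are bounded below and whose fourth moments are bounded above.

By (15) and (16), the interval $[y-2\epsilon\lambda,\,y-\epsilon\lambda]$ lies within $O(L^{1/3})$ of this mean. The Berry–Esseen theorem, whose error is $O(L^{-1/2})$, shows that the interval has $\mathbb P_\theta$-probability at least $c\epsilon L^{-1/6}$. Since $\theta y-t\Lambda(\theta)=L$,
$$N\,\mathbb P\big(S_1(t)\ge y-2\epsilon\lambda\big)\ge c\epsilon L^{-1/6}e^{\theta\epsilon\lambda}\to\infty.$$
So $\max_iS_i(t)\ge y-2\epsilon\lambda$ with probability tending to one, simultaneously for all $u\in\mathcal V$. By (15), with probability tending to one,
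$$\Xi_N\ge\max_{u\in\mathcal V}\big(B_N(u)-u^2\big)-3\epsilon.\tag{18}$$

*Conclusion.* By Donsker's theorem, $B_N\xrightarrow{d}B$ on $[-n,n]$. The variable $V(t_N-n\ell-1)$ is independent of this part of $B_N$, and it differs from $V(t_N)$ by $o_{\mathbb P}(\sqrt L)$. Thus $(V(t_N)/(a\sqrt{t_N}),B_N)\xrightarrow{d}(X,B)$. In (17) and (18), let $N\to\infty$, then $\epsilon\downarrow0$, and then $n\to\infty$. Both bounds converge to $Z$, jointly with $X$, and the theorem follows. ∎
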